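\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cN{\mathcal{N}}
\def\pmod #1{\ ({\rm mod}\ #1)}

\begin{document}

\title[Integers not of the form $p+2^a+2^b$]{A covering proof of Pan's theorem on the integers not of the form $p+2^a+2^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that, for all large $x$, at least
$$
x\cdot\exp\bigg(-41\log x\cdot\frac{\log\log\log x}{\log\log x}\bigg)
$$
odd integers in $[1,x]$ are not of the form $p^\alpha+2^a+2^b$. This
implies a theorem of Pan. The proof uses no sieve estimate and no
result on large prime factors of $2^d-1$.
\end{abstract}
\maketitle

\section{Introduction}

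The study of the integers $p+2^a$, with $p$ prime, goes back to Euler
and de Polignac. They have positive lower density by a theorem of
Romanoff \cite{Romanoff}, and so do the odd integers not of this form,
by van der Corput \cite{Corput} and Erd\H os \cite{Erdos50}. Erd\H os
obtained the latter result from a residue class $\beta\pmod W$ such
that every $\beta-2^a$ has a factor in common with $W$.

For two powers of $2$, Crocker \cite{Crocker} used the Fermat numbers
to find infinitely many odd exceptions. Erd\H os asked how numerous
the exceptions are (cf. \cite[A19]{Guy}). Write
$$
\cN_*=\{n\geqslant1:\,2\nmid n,\ n\neq p^\alpha+2^a+2^b\text{ for all
primes }p,\ \alpha\geqslant1,\ a,b\geqslant0\}.
$$
Adapting an idea of Tao \cite{Tao}, Pan \cite{Pan} showed that for some
absolute constant $C>0$,
\begin{equation}\label{pan}
|\cN_*\cap[1,x]|\gg x\cdot\exp\bigg(-C\log x\cdot
\frac{\log\log\log\log x}{\log\log\log x}\bigg).
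\end{equation}
Recently Ding, Sun and Zhao \cite{DSZ} replaced the fraction in
\eqref{pan} by the smaller one $\log\log\log x/\log\log x$, with any
$C>4$.

Both proofs choose a class $\beta\pmod W$ such that \emph{most} of the
relevant numbers $\beta-2^a-2^b$ have a factor in common with $W$, and
treat the other pairs $(a,b)$ by the Brun--Titchmarsh inequality. This
introduces the factor $W/\varphi(W)$, which is kept bounded by means of
large prime factors of $2^d-1$. Pan obtains these from a theorem of
Ford, Luca and Shparlinski \cite{FLS}, and applies a second sieve to
the exponents. Ding, Sun and Zhao obtain them from a theorem of Stewart
\cite{Stewart}, which rests on $p$-adic linear forms in logarithms.

In this note we observe that one can afford to cover \emph{all} the
pairs by congruences. The pairs left over can be made so few that each
may be given a prime of its own, at negligible cost in the size of $W$.
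Then no sieve estimate is required, $W/\varphi(W)$ plays no role, and
prime powers need no separate treatment.

\begin{Thm}\label{t1}
For all sufficiently large $x$,
$$
|\cN_*\cap[1,x]|\geqslant x\cdot\exp\bigg(-41\log x\cdot
\frac{\log\log\log x}{\log\log x}\bigg).
$$
\end{Thm}

As $(\log t)/t$ decreases for $t\geqslant e$, Theorem \ref{t1} implies
\eqref{pan}. It is the bound of \cite{DSZ} with a larger constant, so
our contribution is the proof rather than the estimate.

The devices that we combine are known. Step 1 below is Crocker's
argument, truncated as in \cite{Pan}. Step 2 is a pigeonhole version of
the partial coverings in \cite{Pan} and \cite{DSZ}; the use there of
composite $d$, with residues found by averaging, is due to \cite{DSZ}.
Choosing classes greedily and then spending one prime on each survivor,
as in Step 3, is the usual ending of the Erd\H os--Rankin construction
of large prime gaps \cite{Erdos35,Rankin}. A related covering problem
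arises for gaps between the integers $p+2^a$; see Radomskii
\cite{Radomskii} and the work of Kalmynin and Konyagin cited there.

Throughout, $x$ is sufficiently large, and $o(\cdot)$ refers to
$x\to\infty$.

\section{Proof of Theorem \ref{t1}}

We use two classical elementary facts, due to Bang \cite{Bang} (see
also \cite{BV}) and to Chebyshev respectively. Short proofs of as much
as we need are recalled in the closing remark.

\begin{Lem}\label{l1}
For every odd $d\geqslant3$, there is an odd prime $q_d$ modulo which
$2$ has order exactly $d$.
\end{Lem}

\begin{Lem}\label{l2}
For all large $L$, there are at least $L$ primes not exceeding $L^2$.
\end{Lem}

Define the integers $L$, $K$ and $M=2^m$ by
$$
2^{L-1}\leqslant x<2^L,\qquad
K=\left\lfloor\frac{\log L}{20\log\log L}\right\rfloor,\qquad
\frac LK\leqslant M<\frac{2L}K.
$$
We shall construct an even modulus $W$ and an odd integer $\beta$ such
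that
\begin{equation}\label{cover}
\gcd(\beta-2^a-2^b,W)>1\qquad\text{for all }0\leqslant a\leqslant b<L.
\end{equation}
Here $W=W_1W_2W_3$ with pairwise coprime factors, so by the Chinese
remainder theorem we may prescribe $\beta$ modulo each factor
separately. We say that an integer $s$ is \emph{covered} if
$\gcd(\beta-s,W)>1$.

\medskip\noindent\emph{Step 1.}
Put $W_1=2(2^M-1)$, and require $\beta$ to be an odd multiple of
$2^M-1$. Let $0\leqslant a\leqslant b<L$. If $M\nmid b-a$, then $b-a$
is an odd multiple of $2^j$ for some $j<m$. In this case $2^{2^j}+1$
divides both $2^a(1+2^{b-a})$ and $2^M-1$, so $2^a+2^b$ is covered.
Otherwise, since $b-a<L\leqslant KM$, the sum $2^a+2^b$ belongs to
$$
\cS=\{2^a(1+2^{tM}):\,0\leqslant a<L,\ 0\leqslant t<K\}.
$$
It remains to cover this set, which has at most $KL$ elements.

\medskip\noindent\emph{Step 2.}
Let $d$ run over the odd integers with $3\leqslant d\leqslant L^{1/3}$.
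The odd primes $q_d$ of Lemma \ref{l1} are distinct, and none divides
$W_1$, because $d\nmid M$. Put $W_2=\prod_dq_d$. As $q_d<2^d$, we have
$W_2\leqslant2^{L^{2/3}}$.

The residue of $2^a(1+2^{tM})$ modulo $q_d$ depends only on $t$ and on
$a$ modulo $d$. Hence $\cS$ meets at most $Kd$ classes modulo $q_d$.
For $d=3,5,\ldots$ in turn, put $\beta$ in a class modulo $q_d$
containing the largest number of remaining elements of $\cS$, and
remove those elements, which are now covered. By the pigeonhole
principle, this removes a proportion at least $1/(Kd)$ of what
remained. Since
\begin{equation}\label{harm}
\sum_d\frac1d=\frac16\log L+O(1)\geqslant\frac3{20}\log L
\geqslant3K\log\log L,
\end{equation}
the set $\cT$ left at the end satisfies
$$
|\cT|\leqslant KL\prod_d\bigg(1-\frac1{Kd}\bigg)
\leqslant KL\exp\bigg(-\frac1K\sum_d\frac1d\bigg)
\leqslant\frac{KL}{(\log L)^3}\leqslant\frac L{(\log L)^2}.
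$$

\medskip\noindent\emph{Step 3.}
We have $W_1W_2\leqslant2^{1+M+L^{2/3}}=2^{o(L)}$, so only $o(L)$
primes divide $W_1W_2$. Also $|\cT|=o(L)$. By Lemma \ref{l2} we can
therefore choose distinct primes $p_s\leqslant L^2$, one for each
$s\in\cT$, none dividing $W_1W_2$. Require $\beta\equiv s\pmod{p_s}$
for each $s\in\cT$, and put
$$
W_3=\prod_{s\in\cT}p_s\leqslant L^{2|\cT|}\leqslant e^{2L/\log L}.
$$
Now every element of $\cS$ is covered, and \eqref{cover} holds.

\medskip
Because $K=o(\log L)$, the three steps together give
\begin{equation}\label{size}
\begin{aligned}
\log W&\leqslant\bigg(1+\frac{2L}K+L^{2/3}\bigg)\log2+\frac{2L}{\log L}
=(2+o(1))\frac{\log x}K\\
&=(40+o(1))\log x\cdot\frac{\log\log\log x}{\log\log x}.
\end{aligned}
\end{equation}
In particular, $W<2^L$.

At least $x/W-1$ integers $n\in[1,x]$ satisfy $n\equiv\beta\pmod W$,
and all of them are odd. Suppose that such an $n$ equals
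$p^\alpha+2^a+2^b$. Then $\alpha,a,b<L$, and \eqref{cover} forces
$p\mid W$. So each of $p,\alpha,a,b$ has at most $L$ possible values,
whence
$$
|\cN_*\cap[1,x]|\geqslant\frac xW-1-L^4.
$$
As $L\ll\log x$, Theorem \ref{t1} follows from \eqref{size}.\qed

\begin{Rem}
For completeness we recall the standard arguments behind the two
lemmas. Every prime power dividing $\binom{2h}h$ is at most $2h$, so
$2^h\leqslant\binom{2h}h\leqslant(2h)^{\pi(2h)}$. Thus
$\pi(L^2)\gg L^2/\log L$, which gives Lemma \ref{l2}.

Lemma \ref{l1} is needed only for large $d$, since omitting boundedly
many $d$ in Step 2 changes only the $O(1)$ in \eqref{harm}. Let
$\Phi_d$ be the $d$-th cyclotomic polynomial, and let $q$ be a prime
factor of the odd number $\Phi_d(2)$. If the order of $2$ modulo $q$ is
not $d$, then $y=2^{d/\ell}\equiv1\pmod q$ for some prime $\ell\mid d$.
Now $\Phi_d(2)$ divides
$$
1+y+\cdots+y^{\ell-1}\equiv\ell+\binom\ell2(y-1)\pmod{q^2},
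$$
so $q=\ell$ and $q^2\nmid\Phi_d(2)$. If this happened for every $q$,
then $\Phi_d(2)$ would divide $d$. That is impossible for large $d$,
because $\varphi(d)\geqslant\sqrt{d/2}$ and
$$
\Phi_d(2)=\prod_{k\mid d}(2^k-1)^{\mu(d/k)}
\geqslant2^{\varphi(d)}\prod_{k=1}^\infty(1-2^{-k})\gg2^{\varphi(d)}.
$$
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Bang} A. S. Bang, \emph{Taltheoretiske Unders\o gelser},
Tidsskrift for Mathematik (5) \textbf{4} (1886), 70--80, 130--137.

\bibitem{BV} G. D. Birkhoff and H. S. Vandiver, \emph{On the integral
divisors of $a^n-b^n$}, Ann. of Math. (2) \textbf{5} (1904), 173--180.

\bibitem{Corput} J. G. van der Corput, \emph{On de Polignac's
conjecture}, Simon Stevin \textbf{27} (1950), 99--105.

\bibitem{Crocker} R. Crocker, \emph{On the sum of a prime and of two
powers of two}, Pacific J. Math. \textbf{36} (1971), 103--107.

\bibitem{DSZ} Y. Ding, Y.-C. Sun and L. Zhao, \emph{An improved lower
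bound for odd integers not of the form $p+2^a+2^b$}, preprint (2026),
arXiv:2607.05357.

\bibitem{Erdos35} P. Erd\H os, \emph{On the difference of consecutive
primes}, Quart. J. Math. Oxford Ser. \textbf{6} (1935), 124--128.

\bibitem{Erdos50} P. Erd\H os, \emph{On integers of the form $2^k+p$
and some related problems}, Summa Brasil. Math. \textbf{2} (1950),
113--123.

\bibitem{FLS} K. Ford, F. Luca and I. E. Shparlinski, \emph{On the
largest prime factor of the Mersenne numbers}, Bull. Aust. Math. Soc.
\textbf{79} (2009), 455--463.

\bibitem{Guy} R. K. Guy, \emph{Unsolved Problems in Number Theory},
2nd ed., Springer, New York, 1994.

\bibitem{Pan} H. Pan, \emph{On the integers not of the form
$p+2^a+2^b$}, Acta Arith. \textbf{148} (2011), 55--61; arXiv:0905.3809.

\bibitem{Radomskii} A. Radomskii, \emph{Large gaps between Romanoff
numbers}, preprint (2026), arXiv:2609.38408.

\bibitem{Rankin} R. A. Rankin, \emph{The difference between consecutive
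prime numbers}, J. London Math. Soc. \textbf{13} (1938), 242--247.

\bibitem{Romanoff} N. P. Romanoff, \emph{\"Uber einige S\"atze der
additiven Zahlentheorie}, Math. Ann. \textbf{109} (1934), 668--678.

\bibitem{Stewart} C. L. Stewart, \emph{On divisors of Lucas and Lehmer
numbers}, Acta Math. \textbf{211} (2013), 291--314.

\bibitem{Tao} T. Tao, \emph{A remark on primality testing and decimal
expansions}, J. Aust. Math. Soc. \textbf{91} (2011), 405--413.

\end{thebibliography}

\end{document}
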